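\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}

\title{Discriminants as singularities of the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every discriminant coefficient of a klt log Calabi--Yau fibration can be traded for a cyclic quotient singularity of the base. The general fibre is unchanged up to a small modification, and lower bounds on the log discrepancies of the total space are preserved. Consequently, in each relative dimension, the conjectures of M$^{\rm c}$Kernan and of Shokurov, both proved by Birkar, have the same optimal constant.

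There is a version for terminal Mori fibre spaces. For terminal conic bundles, the optimal bound on the base is $\frac12$ in every dimension at least four.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

All varieties are quasi-projective over an algebraically closed field $k$ of characteristic zero.

Let $f\colon X\to Z$ be a Fano fibration, that is, a contraction with $X$ lc and $-K_X$ ample over $Z$. How singular can $Z$ be? If $f$ is a terminal threefold conic bundle, then $Z$ is canonical, as conjectured by Iskovskikh and proved by Mori and Prokhorov \cite{MP1}. The base of a canonical conic bundle of any dimension is $\frac12$-lc, by Han, Jiang and Luo \cite{HJL}.

M$^{\rm c}$Kernan predicted that an $\epsilon$-lc total space forces a $\delta$-lc base. Shokurov predicted the stronger statement that, for an $\epsilon$-lc log Calabi--Yau structure $(X,B)$, the generalised pair $(Z,B_Z+M_Z)$ given by the canonical bundle formula is generalised $\delta$-lc. After work on the toric case \cite{AB,BC}, Birkar proved both, with $\delta$ depending only on $\epsilon$ and the relative dimension \cite[Theorem 1.1, Corollary 1.2]{B}. He also asked for an explicit $\delta$. Estimates polynomial in $\epsilon$ have since been developed in \cite{BDY}, and bounded klt complements over arbitrary bases are constructed in \cite{OAI}.

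Shokurov's statement appears to contain much more than M$^{\rm c}$Kernan's. For instance, it controls multiple fibres over a smooth curve, where the other says nothing. We show that the difference disappears, even numerically, once the dimension of the base is allowed to grow.

The scope of this paper is considerably narrower than that of \cite{B}. We identify two optimal constants with each other but do not compute them in general. We also make no progress on the larger open problems of the subject, namely the ACC for minimal log discrepancies and the boundedness of $\epsilon$-lc complements with the same $\epsilon$.

\bigskip
{\textbf{\sffamily{Log Calabi--Yau fibrations.}}}
If $Z$ is klt, we write $\mld(Z)$ for the least log discrepancy of a prime divisor over $Z$. Thus $\mld(Z)\le 1$. Given a contraction $X\to Z$, a pair $(X,B)$ is \emph{vertically $\epsilon$-lc} if $a(E,X,B)\ge\epsilon$ for every prime divisor $E$ over $X$ whose centre does not dominate $Z$. All boundaries have rational coefficients.

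\begin{thm}\label{t-main}
Let $\epsilon\in(0,1]$ and $\mu\in(0,1)\cap\Q$. Assume that
\begin{itemize}
\item $f\colon X\to Z$ is a contraction,
\item $(X,B)$ is klt and vertically $\epsilon$-lc, with $K_X+B\sim_\Q0/Z$, and
\item $a(P,Z,B_Z+M_Z)\le\mu$ for some prime divisor $P$ over $Z$.
\end{itemize}
Then there are a $\Q$-factorial klt pair $(X',B')$ and a contraction $f'\colon X'\to Z'$ with $K_{X'}+B'\sim_\Q0$ such that
\begin{enumerate}
\item $k(Z')$ is purely transcendental over $k(Z)$, and the generic log fibre of $f'$ is a small $\Q$-factorialisation of the base change of that of $f$,
\item $f'^*Q$ is a prime divisor for every prime divisor $Q$ on $Z'$, and the discriminant divisor $B'_{Z'}$ is zero,
\item $(X',B')$ is vertically $\epsilon$-lc, and it is $\epsilon$-lc if $(X,B)$ is, and
\item $Z'$ has cyclic quotient singularities and $\mld(Z')=\mu$.
\end{enumerate}
\end{thm}

No Fano hypothesis is needed. In particular, the theorem applies to the polarised fibrations of \cite[Theorem 1.9]{B}, and by (1) it preserves the volume of the polarisation on the fibres.

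\bigskip
{\textbf{\sffamily{The constants of M$^{\rm c}$Kernan and Shokurov.}}}
Fix $d\ge1$ and $\epsilon\in(0,1)$. Let $\delta_{\rm S}(d,\epsilon)$ be the infimum of the numbers $a(P,Z,B_Z+M_Z)$, where $(X,B)$ is $\epsilon$-lc, $X\to Z$ is a contraction of relative dimension $d$, $K_X+B\sim_\Q0/Z$, and $-K_X$ is big over $Z$. Let $\delta_{\rm M}(d,\epsilon)$ be the infimum of $\mld(Z)$ over Fano fibrations $X\to Z$ of relative dimension $d$ with $X$ $\epsilon$-lc and $K_Z$ $\Q$-Cartier. Birkar's results say that
$$
0<\delta_{\rm S}(d,\epsilon)\le\delta_{\rm M}(d,\epsilon).
$$

\begin{cor}\label{c-constants}
We have $\delta_{\rm S}(d,\epsilon)=\delta_{\rm M}(d,\epsilon)$. Moreover, every rational number strictly between this constant and $1$ equals $\mld(Z)$ for some Fano fibration $X\to Z$ of relative dimension $d$, where $X$ is $\epsilon$-lc and $Z$ has cyclic quotient singularities.
\end{cor}

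Up to a smooth factor, the only singularities of $Z$ that are needed are cones over Veronese varieties.

\bigskip
{\textbf{\sffamily{Terminal Mori fibre spaces.}}}
A \emph{terminal Mori fibre space} is a Fano fibration $X\to Z$ with $X$ $\Q$-factorial and terminal, $\dim X>\dim Z$, and $\rho(X/Z)=1$. The threefold case suggests that these might have much better bases than canonical fibrations do. The next result shows that, for a given generic fibre, they do not.

\begin{thm}\label{t-terminal}
Assume the hypotheses of Theorem \ref{t-main} with $\epsilon=1$. Assume also that the generic fibre of $f$ is a $\Q$-factorial terminal Fano variety of Picard number one. Then there is a sequence of terminal Mori fibre spaces $X_i\to Z_i$, all of the same dimension, such that
\begin{itemize}
\item their generic fibres are base changes of that of $f$, and
\item $\mld(Z_i)$ decreases strictly to $\mu$.
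\end{itemize}
\end{thm}

\begin{cor}\label{c-mult}
Let $X\to Z$ be a Fano fibration onto a curve, with $X$ canonical and with generic fibre $\Q$-factorial, terminal and of Picard number one. Assume that some fibre has a component of multiplicity $l\ge2$. Then the conclusion of Theorem \ref{t-terminal} holds with $\mu=\frac1l$.
\end{cor}

Terminal del Pezzo fibrations with $l=6$ exist \cite{MP2}. In general $l$ can grow doubly exponentially with the relative dimension; see Example \ref{e-sylvester}.

For conic bundles we can say exactly where the threefold picture breaks down.

\begin{thm}\label{t-conic}
For each $n\ge4$, the infimum of $\mld(Z)$ over terminal Mori fibre spaces $X\to Z$ with $\dim X=n$ and $\dim Z=n-1$ is $\frac12$. Moreover, the Cartier index of $K_Z$ is unbounded in this class.
\end{thm}

The lower bound is that of \cite{HJL}. Our contribution is its sharpness for terminal total spaces.

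\bigskip
{\textbf{\sffamily{About the proofs.}}}
Let $t$ be an equation of $P$. A root $u=t^{1/m}$ removes the discriminant along $P$. This is the familiar behaviour of the canonical bundle formula under base change \cite{Am}. The root also loses the information we want to keep. To recover it, we multiply by an affine space and divide by a diagonal action of a cyclic group.

A divisor over the resulting total space along which $t$ has order $0<n<m$ loses at most $\mu n$ in log discrepancy through the base change. It regains this amount from the new coordinates, whose orders are forced to be fractional. If $n\ge m$, the order of $u$ alone is at least $1$. The minimal model program then makes the boundary effective.

Using quotient singularities in place of a fractional boundary is a well-known device. The closest precedents we know of are the toric examples of Alexeev and Borisov \cite{AB}, which already show that terminal Mori fibre spaces can have badly singular bases. The point here is that the exchange works for any family and loses nothing in $\epsilon$.

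\bigskip
{\textbf{\sffamily{Organisation.}}}
Section 2 contains preliminaries. Section 3 gives the construction and proves Theorem \ref{t-main} and Corollary \ref{c-constants}. Section 4 treats terminal Mori fibre spaces.

\section{\bf Preliminaries}

We follow \cite{KM} for pairs and the minimal model program (MMP), except that $a(E,X,B)$ always denotes the log discrepancy.

\subsection{Valuations}\label{ss-val}
A \emph{valuation} here is either trivial or of the form $w=c\ord_E$, where $c\in\Q^{>0}$ and $E$ is a prime divisor over the variety in question. For a sub-pair $(V,C)$ put
$$
A_{V,C}(w)=c\cdot a(E,V,C),
$$
and give the trivial valuation the value $0$.

The restriction of such a valuation under a dominant morphism is again of this kind, by Abhyankar's inequality and \cite[Lemma 2.45]{KM}. If $\pi\colon\tilde V\to V$ is finite and $K_{\tilde V}+\tilde C=\pi^*(K_V+C)$, then
$$
A_{\tilde V,\tilde C}(w)=A_{V,C}(w|_{k(V)}),
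$$
by \cite[proof of Proposition 5.20]{KM}.

\begin{lem}\label{l-restrict}
Let $g\colon V\to T$ be smooth and let $(T,\Theta)$ be a sub-pair. Let $D$ be a $\Q$-divisor on $V$ with coefficients at most $1$, whose support has simple normal crossings (snc) relative to $T$. Then every valuation $w$ centred on $V$ satisfies
$$
A_{V,D+g^*\Theta}(w)\ge A_{T,\Theta}(w|_{k(T)}).
$$
\end{lem}
\begin{proof}
If the restriction is trivial, this holds because the generic log fibre is sub-lc. Otherwise write the restriction as $c\ord_Q$.

Crepant pullback commutes with smooth base change. So we may replace $T$ by a resolution on which $Q$ is a divisor, and then shrink around the generic point of $Q$. Now $Q$ is smooth, $\Theta=\theta Q$, and $(V,D+g^*Q)$ is sub-lc. Hence the left hand side is at least $(1-\theta)w(g^*Q)=c(1-\theta)$, which is the right hand side.
\end{proof}

\subsection{Discriminants}\label{ss-disc}
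Let $(X,B)$ be klt, let $X\to Z$ be a contraction with $K_X+B\sim_\Q0/Z$, and let $P$ be a prime divisor on a resolution $S\to Z$. Choose a resolution $W\to X$ such that $g\colon W\to S$ is a morphism, and let $K_W+C$ be the pullback of $K_X+B$.

By definition, $a(P,Z,B_Z+M_Z)$ is the largest $\lambda$ such that $(W,C+\lambda g^*P)$ is sub-lc over the generic point of $P$. The coefficient of $P$ in the discriminant is $1-\lambda$.

\subsection{Quotient singularities}\label{ss-quot}
Let a cyclic group $G$ of order $r$ act faithfully and diagonally on $\A^n$, freely in codimension one. We write its weights as $\theta_i\in\frac1r\Z/\Z$. The \emph{ages} are the numbers
$$
\alpha(j)=\sum_i\{j\theta_i\},\qquad 0<j<r,
$$
where braces denote fractional parts. By the toric discrepancy formula, $\mld(\A^n/G)$ is the minimum of $1$ and the ages.

The Reid--Tai criterion says that a quotient of a smooth variety by a finite group acting freely in codimension one is canonical (resp.\ terminal) exactly when all ages at all fixed points are at least $1$ (resp.\ greater than $1$). See \cite[\S4]{R}.

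\subsection{Minimal models}\label{ss-mmp}
We use the following results of \cite{BCHM} on klt pairs:
\begin{itemize}
\item a $\Q$-factorial MMP with ample scaling terminates if it is run over a birational base, or if the log canonical divisor is not relatively pseudo-effective;
\item $\Q$-factorial terminalisations exist;
\item relatively big divisors on $\Q$-factorial varieties of Fano type have relative ample models.
\end{itemize}

Let $U\to T$ be a contraction. A vertical divisor $R$ is \emph{very exceptional} over $T$ if every prime divisor of $T$ is dominated by a prime divisor of $U$ that is not a component of $R$. We also use the following.

\begin{thm}[{\cite[Theorem 1.8]{B2}}]\label{t-vexc}
Let $(U,\Delta)$ be $\Q$-factorial dlt and let $U\to T$ be a contraction. Assume $K_U+\Delta\sim_\Q R/T$, where $R\ge0$ is very exceptional over $T$. Then an MMP on $K_U+\Delta$ over $T$ with ample scaling terminates, and it contracts every component of $R$.
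\end{thm}

\section{\bf Moving the discriminant into the base}

Throughout this section, $(X,B)\to Z$, $P$ and $\epsilon$ are as in Theorem \ref{t-main}, and $\lambda=a(P,Z,B_Z+M_Z)$.

\subsection{The construction}\label{ss-constr}
(1) Choose $g\colon(W,C)\to S$ as in \ref{ss-disc}, so that $\Supp C\cup\Supp g^*P$ is snc. We replace $S$ by an affine open subset meeting $P$. By generic smoothness we can arrange that
\begin{itemize}
\item $P=\Div t$ is smooth and $K_W+C\sim_\Q0$,
\item over $S\setminus P$, the morphism $g$ is smooth and $\Supp C$ is relatively snc, and
\item each stratum of $\Supp C\cup\Supp g^*P$ lying over $P$ is smooth and surjective over $P$.
\end{itemize}
Put $\Gamma=C+\lambda g^*P$. Then $(W,\Gamma)$ is sub-lc, and some component $T$ of $g^*P$ has coefficient $1$ in $\Gamma$. Let $l$ be the multiplicity of $T$ in $g^*P$.

(2) Let $m$ be a multiple of $l$, and let $\tilde S\to S$ be the smooth cyclic cover $u^m=t$. Let $\tilde W$ be the normalisation of $W\times_S\tilde S$, with projection $\pi\colon\tilde W\to W$. It is irreducible because the generic fibre of $g$ is geometrically integral. Define $\tilde C$ by
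$$
K_{\tilde W}+\tilde C+\Div u=\pi^*(K_W+\Gamma).
$$
Along a prime divisor $\tilde T$ over $T$, the ramification index of $\pi$ is $m/l$. So $u$ has order one along $\tilde T$, and $\tilde T$ has coefficient zero in $\tilde C$.

(3) Let $r$ be a multiple of $m$. Put $\theta_0=\frac1m$, choose $\theta_1,\dots,\theta_s\in\frac1r\Z$, and let
$$
\alpha(j)=\sum_{i=0}^s\{j\theta_i\}.
$$
We call these weights \emph{admissible} if, for every $0<j<r$,
\begin{itemize}
\item[(a)] at least two of $j\theta_1,\dots,j\theta_s$ are not integers,
\item[(b)] $\alpha(j)\ge1$ if $m$ divides $j$, and
\item[(c)] $\alpha(j)\ge\min\{1,\lambda n\}$ if $j\equiv n \pmod m$ with $0<n<m$.
\end{itemize}
We call them \emph{strictly admissible} if the inequalities in (b) and (c) are strict.

(4) Fix admissible weights. Let the cyclic group $G$ of order $r$ act on $u$ with weight $\theta_0$, and on the coordinates $x_1,\dots,x_s$ of $\A^s$ with weights $\theta_1,\dots,\theta_s$. We obtain a contraction
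$$
V=(\tilde W\times\A^s)/G\longrightarrow Z'=(\tilde S\times\A^s)/G.
$$
By (a), both actions are free in codimension one. So $\tilde C\times\A^s$ descends crepantly to a divisor $C_V$, and $K_V+C_V\sim_\Q0$.

The invariant Laurent monomials in $u,x_1,\dots,x_s$ form a lattice in which $t=u^m$ is primitive. Extending $t$ to a basis shows that $k(Z')$ is purely transcendental over $k(Z)$.

Let $Q_0\subset Z'$ be the prime divisor given by $u=0$. Over $Z'\setminus Q_0$, the sub-pair $(V,C_V)$ is the base change of $(W,C)$ along $Z'\to S$. In particular, it is relatively snc there.

\begin{prop}\label{p-disc}
Let $E$ be a prime divisor over $V$ that is vertical over $Z'$. Then $a(E,V,C_V)\ge\epsilon$.

If moreover $\epsilon=1$, the weights are strictly admissible, and the centre of $E$ on $Z'$ has codimension at least two, then $a(E,V,C_V)>1$.
\end{prop}
\begin{proof}
Extend $\ord_E$ to a valuation $w$ of $k(\tilde W\times\A^s)$, without rescaling. Let $v$ be its restriction to $k(W)$. Since $k(W)\subset k(V)$, the values of $v$ are integers. Put
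$$
n=v(t)=m\,w(u).
$$

\emph{Step 1.}
Assume $n=0$. Then the centre of $E$ on $Z'$ is not contained in $Q_0$, so Lemma \ref{l-restrict} gives
$$
a(E,V,C_V)\ge A_{Z',0}(\ord_E|_{k(Z')}).
$$
As $E$ is vertical, this restriction is a positive integer multiple of a divisorial valuation.

An element of $G$ that fixes a point with $u\ne0$ has $m\mid j$. By (b), $Z'\setminus Q_0$ is therefore canonical, and it is terminal in the strict case. Both assertions follow. From now on we assume $n>0$.

\emph{Step 2.}
By \ref{ss-val} and the definition of $\tilde C$,
\begin{equation}\label{eq-exact}
a(E,V,C_V)=A_{W\times\A^s,\,\Gamma\times\A^s}(w)+w(u),
\end{equation}
where we keep the name $w$ for its restriction to $k(W\times\A^s)$. Apply Lemma \ref{l-restrict} to $W\times\A^s\to W$, with $D$ the sum of the coordinate hyperplanes. This gives
\begin{equation}\label{eq-main}
a(E,V,C_V)\ge A_{W,\Gamma}(v)+w(u)+\sum_{i=1}^s w(x_i).
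\end{equation}

The valuation $v$ is a positive integer multiple of the order along a divisor over $X$ that is vertical over $Z$. Hence $A_{W,C}(v)\ge\epsilon$. Since $(W,\Gamma)$ is sub-lc, we get
\begin{equation}\label{eq-loss}
A_{W,\Gamma}(v)\ge\max\{0,\epsilon-\lambda n\}.
\end{equation}

\emph{Step 3.}
Assume $0<n<m$. Since $G$ acts faithfully, there is a rational function $y$ of weight $\frac1r$. As $y^r$ is invariant, $w(y)\equiv\frac jr \pmod\Z$ for some $0\le j<r$.

A function of weight $\theta$ is an invariant function times $y^{r\theta}$, so its value under $w$ is congruent to $j\theta$ modulo $\Z$. Applied to $u$, this shows $j\equiv n\pmod m$. Since $w(u)$ and the $w(x_i)$ are non-negative, it also shows
$$
w(u)+\sum_{i=1}^s w(x_i)\ge\alpha(j).
$$
Together with \eqref{eq-main}, \eqref{eq-loss} and (c), this yields
$$
a(E,V,C_V)\ge\max\{0,\epsilon-\lambda n\}+\min\{1,\lambda n\}\ge\epsilon.
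$$
For strictly admissible weights the first inequality is strict.

\emph{Step 4.}
Assume $n\ge m$. Then $w(u)\ge1$, so \eqref{eq-exact} gives $a(E,V,C_V)\ge1$.

Suppose also that the centre of $E$ on $Z'$ has codimension at least two. Then the centre of $w$ on $S\times\A^s$ is a proper subvariety of $P\times\A^s$. At its generic point choose $h$ such that $t,h$ are part of a regular system of parameters.

The strata of $W$ over $P$ are smooth over $P$. Hence $\Gamma\times\A^s+\Div h$ has snc support and coefficients at most $1$ near the generic point of the centre of $w$. So the first term on the right of \eqref{eq-exact} is at least $w(h)>0$, and $a(E,V,C_V)>1$.
\end{proof}

The divisor $C_V$ usually has negative coefficients. We now remove them.

\begin{prop}\label{p-model}
For any admissible weights, $(V,C_V)$ is crepant birational over $Z'$ to a $\Q$-factorial klt pair $(X',B')$, projective over $Z'$, that satisfies (1), (2) and (3) of Theorem \ref{t-main}.
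\end{prop}
\begin{proof}
\emph{Step 1.}
Let $X_0$ be the normalisation of the main component of $X\times_ZZ'$. Its generic fibre $F'$ over $Z'$ is the base change of that of $f$, and there is a birational morphism $V\to X_0$.

Take a log resolution $U\to V$, and let $K_U+C_U$ be the pullback of $K_V+C_V$. The coefficients of $C_U$ are less than $1$. For vertical components this is Proposition \ref{p-disc}, and for horizontal ones it holds because $(X,B)$ is klt.

Over each prime divisor $Q$ of $Z'$ we choose one \emph{distinguished} prime divisor on $U$:
\begin{itemize}
\item for $Q\ne Q_0$, the birational transform of the unique prime divisor of $V$ dominating $Q$;
\item for $Q=Q_0$, the birational transform of the image of $\tilde T\times\A^s$.
\end{itemize}
Each distinguished divisor has coefficient zero in $C_U$ and multiplicity one in the pullback of $Q$.

Define a klt boundary $\Delta\ge C_U$ by strictly raising, to rational values in $(0,1)$, the coefficients of
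\begin{itemize}
\item the horizontal prime divisors that are exceptional over $X_0$, and
\item the vertical prime divisors that are not distinguished.
\end{itemize}
There are finitely many of these, and all other coefficients of $C_U$ are already non-negative. With $R=\Delta-C_U\ge0$ we have
$$
K_U+\Delta\sim_\Q R.
$$
In particular, an MMP on $K_U+\Delta$ can contract only components of $R$.

\emph{Step 2.}
Run an MMP on $K_U+\Delta$ over $X_0$, ending with $U_1$. On the generic fibre over $Z'$, the pushdown $R_1$ of $R$ is effective, and it is exceptional and nef over $F'$. By the negativity lemma it vanishes there. Thus the generic fibre of $U_1$ is a small $\Q$-factorialisation of $F'$, and $R_1$ is vertical.

The distinguished divisors show that $R_1$ is very exceptional over $Z'$. By Theorem \ref{t-vexc}, a further MMP over $Z'$ contracts $R_1$. It does not alter the generic fibre. Let $X'$ be the result, and let $B'$ be the pushdown of $\Delta$.

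Then $B'$ is also the pushdown of $C_U$. Since $K_U+C_U\sim_\Q0$, the pair $(X',B')$ is crepant to $(U,C_U)$. Together with \ref{ss-constr}(4), this proves (1).

\emph{Step 3.}
The vertical prime divisors on $X'$ are exactly the distinguished ones, so every $f'^*Q$ is prime. Its lc threshold over the generic point of $Q$ is $1$. This is clear for $Q\ne Q_0$, and for $Q_0$ it holds because $(\tilde W,\tilde C+\Div u)$ is sub-lc. This proves (2).

Proposition \ref{p-disc} says that $(X',B')$ is vertically $\epsilon$-lc. If $(X,B)$ is $\epsilon$-lc, then so is the generic log fibre of $f'$, by (1). This proves (3).
\end{proof}

\subsection{Proofs of Theorem \ref{t-main} and Corollary \ref{c-constants}}

\begin{proof}[Proof of Theorem \ref{t-main}]
Choose a multiple $m$ of $l$ such that $p=\mu m$ is an integer and $p\ge3$. Take $r=m$, $s=p-1$, and $\theta_i=\frac1m$ for all $i$. Then
$$
\alpha(j)=\mu j\ge\lambda j \qquad\text{for } 0<j<m,
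$$
so the weights are admissible. Proposition \ref{p-model} gives (1), (2) and (3).

Along its singular locus, $Z'$ is \'etale locally the product of a smooth variety and $\frac1m(1,\dots,1)$ in dimension $p$. By \ref{ss-quot}, $\mld(Z')=\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-constants}]
Let $\mu\in(\delta_{\rm S}(d,\epsilon),1)$ be rational. By the definition of $\delta_{\rm S}$, we can apply Theorem \ref{t-main} with this $\mu$ to an $\epsilon$-lc pair of relative dimension $d$ with $-K_X$ big over $Z$. The resulting pair $(X',B')$ is $\epsilon$-lc. By (1), $-K_{X'}$ is big over $Z'$, so $X'$ is of Fano type over $Z'$.

Let $X''$ be the ample model of $-K_{X'}$ over $Z'$, and let $B''$ be the pushdown of $B'$. The pair $(X'',B'')$ is crepant to $(X',B')$, and $-K_{X''}$ is $\Q$-Cartier and ample over $Z'$. Hence $X''\to Z'$ is a Fano fibration of relative dimension $d$ with $X''$ $\epsilon$-lc and $\mld(Z')=\mu$.

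This proves the second assertion, and it gives $\delta_{\rm M}\le\delta_{\rm S}$. The opposite inequality is shown in \cite[proof of Corollary 1.2]{B}.
\end{proof}

\section{\bf Terminal Mori fibre spaces}

Terminalising $X'$ and running an MMP could replace $Z'$ by a birational model with better singularities. Strictly admissible weights prevent this.

\subsection{Proofs of Theorem \ref{t-terminal} and Corollary \ref{c-mult}}

\begin{proof}[Proof of Theorem \ref{t-terminal}]
\emph{Step 1.}
In the notation of \ref{ss-constr}, fix a multiple $m$ of $l$ such that $p=\mu m$ is an integer and $p\ge4$. Let $r>m$ be any multiple of $m$ with $\mu+\frac1r<1$. Take $s=p$ and
$$
(\theta_0,\dots,\theta_p)=\Big(\underbrace{\frac1m,\dots,\frac1m}_{p-2},\ \frac1m+\frac1r,\ \frac1m-\frac1r,\ \frac1r\Big).
$$
Condition (a) holds: $j\theta_p$ is never an integer, $j\theta_1$ is not an integer if $m\nmid j$, and $j\theta_{p-1}$ is not an integer if $m\mid j$.

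Let $0<j<r$, and write $j\equiv n\pmod m$ with $0\le n<m$. Then
$$
\alpha(j)=(p-2)\frac nm+\Big\{\frac nm+\frac jr\Big\}+\Big\{\frac nm-\frac jr\Big\}+\frac jr .
$$
There are three cases.
\begin{itemize}
\item If $n=0$, the two middle terms sum to $1$, so $\alpha(j)>1$.
\item If $0<n<\frac m2$, their sum is non-negative and congruent to $\frac{2n}m$ modulo $\Z$. It is therefore at least $\frac{2n}m$, so $\alpha(j)\ge\mu n+\frac jr$.
\item If $n\ge\frac m2$, the first term is at least $1$, so $\alpha(j)>1$.
\end{itemize}
Thus the weights are strictly admissible, and
$$
\mld(Z')=\alpha(1)=\mu+\frac1r.
$$
The dimension of $Z'$ does not depend on $r$. So it is enough to find a terminal Mori fibre space with base $Z'$ and the required generic fibre.

\emph{Step 2.}
Let $(X',B')$ be given by Proposition \ref{p-model}. A purely transcendental extension of the ground field does not change the class group. Hence the base change $F'$ of the generic fibre of $f$ is $\Q$-factorial, terminal and of Picard number one. In particular, $F'$ is itself the generic fibre of $X'\to Z'$.

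Let $Y\to X'$ be a $\Q$-factorial terminalisation of $(X',0)$. Its generic fibre is still $F'$. Every prime divisor $E$ on $Y$ satisfies
$$
a(E,X',B')\le a(E,X',0)\le1.
$$
By Proposition \ref{p-disc}, no prime divisor on $Y$ has image of codimension at least two in $Z'$.

\emph{Step 3.}
Run an MMP on $K_Y$ over $Z'$. It ends with a terminal Mori fibre space $Y'\to Z''$ over $Z'$. Since $F'$ has Picard number one, the generic fibre over $Z'$ is unchanged and $Z''\to Z'$ is birational.

An exceptional divisor of $Z''\to Z'$ would be dominated by a prime divisor of $Y'$, and hence of $Y$. This is impossible by Step 2. So $Z''\to Z'$ is small. As $Z'$ is $\Q$-factorial, it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-mult}]
We may assume that $Z$ is affine. For large and divisible $N$, let $H\in|-NK_X|$ be general and put $B=\frac1NH$. Then $H$ is horizontal.

On a log resolution $W\to X$, the pullback of $H$ is smooth and equals its birational transform $H_W$. Since $X$ is canonical, every prime divisor $E$ over $X$ that is not a component of $H$ satisfies
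$$
a(E,X,B)\ge a(E,W,H_W)\ge1.
$$
So $(X,B)$ is klt and vertically $1$-lc. The lc threshold of the given fibre is at most $\frac1l$, and Theorem \ref{t-terminal} applies.
\end{proof}

\begin{exa}\label{e-sylvester}
Let $a_1=2$, $a_2=3$, $a_3=7,\dots$ be the Sylvester sequence, let $d\ge2$, and put $q=a_1\cdots a_{d-1}$. Then $\sum_{i<d}\frac1{a_i}=1-\frac1q$. Consider
$$
F=\PP\Big(1,1,\frac q{a_1},\dots,\frac q{a_{d-1}}\Big),
$$
which appears in \cite{K}. For every real number $y\ge1$,
\begin{equation}\label{eq-sylv}
\frac yq+\sum_{i<d}\Big\{\frac y{a_i}\Big\}=y-\sum_{i<d}\Big\lfloor\frac y{a_i}\Big\rfloor\ge1,
\end{equation}
because the last sum is an integer smaller than $\lfloor y\rfloor$.

Let a cyclic group $G$ of order $q$ act with weight $-\frac1q$ on the first coordinate of $F$, and with weight $\frac1q$ on $\A^1$. Put $X=(F\times\A^1)/G$. In the standard orbifold charts of $X$, every non-trivial local group element has age
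$$
\Big\{\frac{y-n}q\Big\}+\frac nq+\frac yq+\sum_{i<d}\Big\{\frac y{a_i}\Big\}
$$
for some integers $0\le y,n<q$, not both zero.

This age equals $1$ if $y=0$, and by \eqref{eq-sylv} it is at least $1$ if $y\ge1$. It exceeds $1$ when $n=0$. So $X$ is canonical and $F$ is terminal. The central fibre of $X\to\A^1/G$ has multiplicity $q$.

By Corollary \ref{c-mult}, there are terminal Mori fibre spaces of relative dimension $d$ whose bases have minimal log discrepancies tending to $\frac1q=\frac1{a_d-1}$.
\end{exa}

\subsection{Conic bundles}
For an isotrivial family the coordinate $u$ is not needed, and the last three weights in the proof of Theorem \ref{t-terminal} suffice.

\begin{proof}[Proof of Theorem \ref{t-conic}]
By \cite{HJL}, the base of a Mori fibre space of relative dimension one with canonical total space is $\frac12$-lc. It remains to construct examples.

Let $q\ge2$ be even. Let a generator of a cyclic group $G$ of order $4q$ act on $\A^3$ with weights $\frac1{4q}(q+1,q-1,1)$, and on $\PP^1$ by $z\mapsto-z$. Since $q\pm1$ are prime to $4q$, the action on $\A^3\setminus\{0\}$ is free. Put
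$$
X=(\A^3\times\PP^1)/G\longrightarrow Z=\A^3/G.
$$
Then $X$ is $\Q$-factorial, $\rho(X/Z)=1$, and $-K_X$ is ample over $Z$.

For $0<j<4q$, the first two summands of the age $\alpha(j)$ on $\A^3$ are positive, and their sum is congruent to $\frac j2$ modulo $\Z$.
\begin{itemize}
\item If $j$ is even, then $\alpha(j)=1+\frac j{4q}>1$.
\item If $j$ is odd, then $\alpha(j)\ge\frac12+\frac j{4q}$, with equality for $j=1$. At each of the two fixed points in $\A^3\times\PP^1$, the factor $\PP^1$ adds $\frac12$ to the age.
\end{itemize}
So all ages on $\A^3\times\PP^1$ exceed $1$, and $X$ is terminal. On the other hand,
$$
\mld(Z)=\frac12+\frac1{4q}.
$$
This number has denominator $4q$, so the Cartier index of $K_Z$ is a multiple of $4q$. Multiplying $X$ and $Z$ by $\A^{n-4}$ and letting $q$ grow completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} V. Alexeev, A. Borisov, \emph{On the log discrepancies in toric Mori contractions}, Proc. Amer. Math. Soc. 142 (2014).

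\bibitem{Am} F. Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. 67 (2004).

\bibitem{BDY} P. Bie, P. Du, Z. Yu, \emph{Sharp polynomial upper bounds for anticanonical volumes}, arXiv:2610.10537.

\bibitem{B} C. Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem{B2} C. Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. Inst. Hautes \'Etudes Sci. 115 (2012).

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, J. M$^{\rm c}$Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem{BC} C. Birkar, Y. Chen, \emph{Singularities on toric fibrations}, Sb. Math. 212 (2021).

\bibitem{HJL} J. Han, C. Jiang, Y. Luo, \emph{Shokurov's conjecture on conic bundles with canonical singularities}, Forum Math. Sigma 10 (2022).

\bibitem{K} A. Kasprzyk, \emph{Classifying terminal weighted projective space}, arXiv:1304.3029.

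\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{MP1} S. Mori, Yu. Prokhorov, \emph{On $\Q$-conic bundles}, Publ. Res. Inst. Math. Sci. 44 (2008).

\bibitem{MP2} S. Mori, Yu. Prokhorov, \emph{Multiple fibers of del Pezzo fibrations}, Proc. Steklov Inst. Math. 264 (2009).

\bibitem{OAI} OpenAI, \emph{Bounded klt complements for Fano contractions}, preprint (2026), github.com/openai/math.

\bibitem{R} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46, Part 1 (1987).

\end{thebibliography}

\end{document}
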